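\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definitiontemp}[thm]{Definition}
\newenvironment{defn}{\begin{definitiontemp}\normalfont}{\end{definitiontemp}}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\end{trivlist}}
\newcommand{\qed}{\hbox to 0pt{}\nobreak\hfill\rule{2mm}{2mm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Algebraic Fields of Finite Computable Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

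\begin{abstract}
The computable dimension of a structure is the number of its computable
presentations, counted up to computable isomorphism. Fields of infinite
transcendence degree are known to realize every finite dimension, whereas
an algebraic field with a splitting algorithm must have dimension $1$ or $\omega$.
We settle the question for algebraic fields in general: for every $n\geq 1$,
some computable field of real algebraic numbers has computable dimension exactly $n$.
The same follows for rings of algebraic integers, and for fields of characteristic $0$
of each finite transcendence degree. The proof uses independent primes to convert
the question into one about linear functionals over $\Z/n\Z$,
which we answer by an infinite-injury construction.
\end{abstract}

\noindent
\textbf{Key Words}: algebraic fields, computability theory, computable categoricity,
computable dimension, priority constructions.

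\section{Introduction}
\label{sec:intro}

For a countable field $F$, a \emph{computable presentation} of $F$ is an isomorphic
field with domain $\omega$ whose addition and multiplication are computable.
The \emph{computable dimension} of $F$ is the number of such presentations up to
computable isomorphism, and $F$ is \emph{computably categorical} if that number is $1$.
Fr\"ohlich and Shepherdson \cite{FS56} showed that a field need not be computably
categorical. In many familiar classes of structures the only possible dimensions
are $1$ and $\omega$. Nevertheless, Goncharov \cite{G80} built structures of
every finite dimension, and Hirschfeldt, Khoussainov, Shore, and Slinko
\cite{HKSS02} transferred his examples to integral domains, nilpotent groups,
and several other classes. Fields were added to the list by Miller, Poonen,
Schoutens, and Shlapentokh \cite{MPSS18}. Their fields have infinite
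transcendence degree.

For \emph{algebraic} fields, meaning here algebraic extensions of $\Q$, the earlier
results point the other way. A computable normal extension of $\Q$ is computably categorical.
If $F$ has a splitting algorithm, then any two of its computable presentations are
isomorphic by a $\bfz'$-computable map, and a second theorem of Goncharov \cite{G82}
then restricts the dimension to $1$ or $\omega$; see \cite{M09,MS15}.
The general case was studied by Hirschfeldt, Kramer, Miller, and Shlapentokh
\cite{HKMS15}, who proved that computable categoricity of algebraic fields is
$\Pi^0_4$-complete. Their work left open whether an algebraic field can have
finite computable dimension greater than $1$, and to our knowledge the question
has stayed open since. The usual constructions do not apply. They rely on
an element with infinitely many plausible images under an isomorphism,
and an algebraic number has only finitely many.

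\begin{thm}
\label{thm:main}
For every integer $n\geq 1$, there is a computable algebraic field of computable
dimension exactly $n$. It may be taken to be generated over a real abelian
extension of $\Q$ by real cube roots.
\end{thm}

Our use of primes resembles that in Miller's construction of HTP-complete subrings
of $\Q$ in \cite{M19}. There each requirement controls an equation $X^2+qY^2=1$,
and Dirichlet's theorem supplies it with primes of its own. Keeping one of those
primes inverted gives the equation a solution, at as late a stage as one likes,
without disturbing the equations of higher priority. The number theory is thus
finished before the priority argument starts. We work with equations
$X^3=\theta$, and with primes that are allowed to ramify instead of being inverted.
Each such equation can be made solvable at any time, independently of all the others,
and the pattern of solvable equations controls which automorphisms of an abelian
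base field remain available.

Two ideas are borrowed. Tagging conjugate elements by adjoining roots is a
standard device in this subject, used for instance in \cite{M09,HKMS15}.
From \cite{G80} we take the idea of changing many parts of a structure in one
linked move, so that any other presentation must make the same choice in all of them.
What is new is a way of repeating such moves indefinitely inside a fixed finite
set of conjugates.

Section \ref{sec:background} provides the primes. Section \ref{sec:frames}
expresses the computable dimension of our fields as the index of one group of
linear functionals in another, and Section \ref{sec:construction} makes that index
equal to $n$. Section \ref{sec:consequences} treats other classes of rings and
the complexity of the isomorphisms. We follow \cite{S87} for computability theory,
including the tree method.

\section{Background}
\label{sec:background}

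The case $n=1$ of Theorem \ref{thm:main} is witnessed by $\Q$, so we fix
$n\geq 2$ and write $R=\Z/n\Z=\{0,\ldots,n-1\}$. A \emph{functional} is an
$R$-linear map into $R$. Two elementary facts make $R$ as convenient for us as a field.

\begin{lemma}
\label{lemma:linear}
\begin{enumerate}
\item A functional on a submodule of an $R$-module extends to the whole module.
\item Given $k$ functionals on a free $R$-module with basis $v_1,\ldots,v_{d+k}$,
some invertible matrix over $R$ carries this basis to one whose first $d$ members
are annihilated by all $k$ functionals.
\end{enumerate}
\end{lemma}
\begin{pf}
For (1), identify $R$ with the $n$-torsion of the divisible group $\Q/\Z$.
For (2), lift the functionals to a homomorphism $\Z^{d+k}\to\Z^k$. Its kernel is
a direct summand of rank at least $d$. Extend a basis of the kernel to one of
$\Z^{d+k}$ and reduce modulo $n$.
\qed\end{pf}

For finite modules, the objects in this lemma can be found by searching.

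Let $V$ be the free $R$-module on a countably infinite standard basis,
and let $\Gamma=\Hom(V,R)=R^\omega$. Fix a computable, nondecreasing,
unbounded sequence $m_0,m_1,\ldots$ of natural numbers. Write $V_s$ for the span of
the first $m_s$ standard basis vectors, and $\Gamma_s=\Hom(V_s,R)$.

Let $q_0<q_1<\cdots$ be the primes congruent to $1$ modulo $10n$, and let $L_i$
be the subfield of degree $n$ of the $q_i$-th cyclotomic field. It is cyclic over $\Q$,
and it is real because $2n$ divides $q_i-1$. Let $K$ be the compositum of all the $L_i$,
and $K_s$ the compositum of those with $i<m_s$. The $L_i$ are linearly disjoint.
By choosing a generator of each $\Gal(L_i/\Q)$, we therefore get computable identifications
$$ \Gal(K/\Q)=\Gamma,\qquad \Gal(K_s/\Q)=\Gamma_s,$$
under which restriction to $K_s$ is restriction to $V_s$. We write these groups additively.

The next lemma plays the part of the selection of primes in \cite[\S 2]{M19}.

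\begin{lemma}
\label{lemma:primes}
One can compute distinct primes $\ell_s>3$, prime ideals $\frl_s$ of $K_s$ above $\ell_s$,
and algebraic integers $\theta_s\in K_s$, such that for every $s$:
\begin{itemize}
\item $\ell_s$ is unramified in $K$ and splits completely in $K_s$; and
\item $\theta_s$ has valuation $1$ at $\frl_s$, and valuation $0$ at every other prime
of $K_s$ lying above any of $\ell_0,\ell_1,\ldots$.
\end{itemize}
\end{lemma}
\begin{pf}
Suppose the choices have been made for all $r<s$. By Dirichlet's theorem on arithmetic
progressions, there is a prime $\ell_s>3$ with $\ell_s\equiv 2\bmod 5$ and
$\ell_s\equiv 1\bmod q_i$ for all $i<m_s$, which exceeds every earlier $\ell_r$
and the absolute value of the norm of every earlier $\theta_r$. The first congruence
shows that $\ell_s$ is not one of the $q_i$, so it is unramified in $K$.
The others show that it splits completely in $K_s$. Choose any $\frl_s$ above it.
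The Chinese Remainder Theorem gives $\theta_s\in\frl_s-\frl_s^2$ congruent to $1$
modulo every other prime above $\ell_0,\ldots,\ell_s$. The primes chosen later
do not divide its norm.
\qed\end{pf}

For $\tau\in\Gamma_s$, let $\rho_{s,\tau}$ be the real cube root of $\tau(\theta_s)$.
For a set $I$ of such pairs $(s,\tau)$, put
$$ F(I)=K\big(\rho_{s,\tau}:(s,\tau)\in I\big).$$

\begin{cor}
\label{cor:independent}
\begin{enumerate}
\item $\tau(\theta_s)$ is a cube in $F(I)$ if and only if $(s,\tau)\in I$.
\item Let $M$ be isomorphic to a subfield of the real numbers. If an embedding $\kappa:K\to M$
sends $\tau(\theta_s)$ to a cube for every $(s,\tau)\in I$, then $\kappa$ extends uniquely to $F(I)$.
\end{enumerate}
\end{cor}
\begin{pf}
Fix $(s,\tau)$ and a valuation $w$ of $\overline{\Q}$ above $\tau(\frl_s)$, with $w(\ell_s)=1$.
Since $\ell_s$ splits completely in $K_s$, the conjugates of $\frl_s$ are distinct.
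So $w(\tau(\theta_s))=1$, while the radicand for every other pair is a unit at $w$.
As $\ell_s\neq 3$, adjoining cube roots of such units causes no ramification at $w$.
Hence $w$ takes integer values on the field generated by $K$ and all the other
$\rho$'s, whereas $w(\rho_{s,\tau})=\frac13$. Thus $X^3-\tau(\theta_s)$ has no root in that
real field, and is irreducible over it. This proves (1), and allows $\kappa$ to be
extended one root at a time. The extension is unique because cube roots in $M$ are unique.
\qed\end{pf}

\section{Frames and Threads}
\label{sec:frames}

The following definition records, stage by stage, the part of $V$ on which
an automorphism of $K$ is not allowed to change its mind.

\begin{defn}
\label{defn:frame}
A \emph{frame} consists of a sequence $V_s$ as in Section \ref{sec:background},
together with a computable sequence of finite submodules $U_s\subseteq V_s$,
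each given by a complete list of its elements. We write
$$ U^s=\bigcap_{t\geq s}U_t,\qquad U=\bigcup_s U^s.$$
A \emph{thread} is a computable sequence $g$ of functionals $g_s\in\Gamma_s$ such that
$g_{s+1}$ agrees with $g_s$ on $U_s$ for every $s$. Its \emph{limit} is the functional
$\hat g$ on $U$ that agrees with $g_s$ on $U^s$ for every $s$.

The limits of threads form a group $\T$. The restrictions to $U$ of computable elements of
$\Gamma$ form a group $\C$.
\end{defn}

A computable $\gamma\in\Gamma$ gives the thread $g_s=\gamma|V_s$, so $\C\subseteq\T$.
Notice also that $U^s=U_s\cap U^{s+1}$, and that, by finiteness,
$U^s=U_s\cap\cdots\cap U_T$ for all sufficiently large $T$.

Given a frame and any $\gamma\in\Gamma$, define
$$ I_\gamma=\{(s,\tau):\tau\in\Gamma_s\text{ agrees with }\gamma\text{ on }U^s\},
\qquad F_\gamma=F(I_\gamma).$$
Both depend only on $\gamma|U$.

\begin{prop}
\label{prop:index}
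For every frame, $F_0$ has a computable presentation, and its computable dimension
is the index $[\T:\C]$.
\end{prop}
\begin{pf}
We first describe the isomorphisms. By Corollary \ref{cor:independent}(2), each
$\delta\in\Gamma$ extends uniquely to an isomorphism $F_\gamma\to F_{\gamma+\delta}$,
sending $\rho_{s,\tau}$ to $\rho_{s,\,\tau+\delta|V_s}$. Conversely, an isomorphism
$F_\gamma\to F_{\gamma'}$ restricts to some $\delta\in\Gamma$, since $K$ is normal.
Corollary \ref{cor:independent}(1) then gives $I_{\gamma+\delta}=I_{\gamma'}$.
So the isomorphisms $F_\gamma\to F_{\gamma'}$ correspond exactly to the $\delta$ with
\begin{equation}
\label{eq:iso}
\delta=\gamma'-\gamma\quad\text{on }U.
\end{equation}

Next let $g$ be a thread, and extend $\hat g$ to some $\gamma\in\Gamma$.
Then $(s,\tau)\in I_\gamma$ if and only if $\tau$ agrees with $g_s$ on
$U_s\cap\cdots\cap U_T$ for some $T\geq s$. Thus $I_\gamma$ is c.e., and $F_\gamma$ is a c.e.\
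subfield of the computable field of real algebraic numbers. Pulling it back along a
computable enumeration gives a computable presentation of $F_0$. An isomorphism between two
of these presentations is computable just if the corresponding $\delta$ is, since
cube roots can be found by searching. By (\ref{eq:iso}), two threads yield computably
isomorphic presentations if and only if their limits are congruent modulo $\C$.

It remains to show that every computable presentation $M$ of $F_0$ arises in this way,
up to computable isomorphism. We can compute an embedding $\kappa:K\to M$ by choosing,
for each $i$, any root in $M$ of the minimal polynomial of a generator of $L_i$.
Linear disjointness makes these choices compatible. Take an isomorphism $f:F_0\to M$,
computable or not. Since $K$ is normal, $f|K=\kappa\circ\gamma$ for some $\gamma\in\Gamma$.
Hence $\kappa$ extends to an isomorphism $F_\gamma\to M$, and
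$$ I_\gamma=\{(s,\tau):\kappa(\tau(\theta_s))\text{ is a cube in }M\}.$$
This set is c.e., and the isomorphism is computable, again by searching for cube roots.
In particular, we can compute functionals $h_s\in\Gamma_s$ with $h_s=\gamma$ on $U^s$.

We convert these into a thread. Let $g_0=h_0$, and suppose that $g_s=\gamma$ on $U^s$.
Search for $T>s$ such that $g_s$ and $h_{s+1}$ agree on $U_s\cap W$, where
$W=U_{s+1}\cap\cdots\cap U_T$. The search ends, because for large $T$ this intersection is $U^s$.
By Lemma \ref{lemma:linear}(1), we can then find $g_{s+1}\in\Gamma_{s+1}$ equal to $g_s$ on
$U_s$ and to $h_{s+1}$ on $W$. As $W\supseteq U^{s+1}$, we have $g_{s+1}=\gamma$ on $U^{s+1}$.
So $g$ is a thread with limit $\gamma|U$.
\qed\end{pf}

\section{Building a Frame of Index $n$}
\label{sec:construction}

\begin{thm}
\label{thm:frame}
There are a frame and a thread $b$ with the following properties.
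\begin{enumerate}
\item For every thread $g$ there is a $j\in R$ with $\hat g-j\hat b\in\C$.
\item If $j\in R$ and $j\hat b\in\C$, then $j=0$.
\end{enumerate}
\end{thm}

Thus $\T/\C$ is cyclic of order $n$, and Theorem \ref{thm:main} follows from
Proposition \ref{prop:index}. The proof occupies the rest of this section.

Here is the basic move against one opposing thread $g$. Take finitely many vectors
on which both $b$ and $g$ currently vanish. For a single stage, leave these vectors out of
$U_s$ but keep their differences in it, and change the value of $b$ on all of them to $1$.
The opponent may also change its value on them, to any $j\in R$,
but it must use the same $j$ for all. Each vector comes with a guess at $j$.
Those that guessed correctly are passed on to the next opponent, and the rest try again.

The difficulty is in trying again. The opponent could give a certain answer only in
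rounds that a vector misses, so no round may be missed. In particular,
a rejected vector cannot wait for slower opponents to reveal their values on a replacement.
We therefore use a finite block of coordinates in place of a single vector,
large enough that a change of basis always produces a replacement.
Blocks that concern the same slower opponent change basis together and keep
their differences in $U_s$. That opponent must then treat them all alike,
however many rounds go by before we consult it.

\subsection{The Construction}

Let $\varphi_0,\varphi_1,\ldots$ list the partial computable functions. We say that
$g^e_t$ is \emph{defined} if $\varphi_e(0),\ldots,\varphi_e(t)$ converge and code functionals
$g^e_r\in\Gamma_r$ (for $r\leq t$), with $g^e_{r+1}=g^e_r$ on $U_r$ for all $r<t$.
This is \emph{seen} at stage $s$ if $t\leq s$ and these computations halt within $s$ steps.
If $g^e_t$ is defined for all $t$, we say that $\varphi_e$ is a thread. Every thread occurs in this list.

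A \emph{node} is a finite sequence $\alpha=((e_1,j_1),\ldots,(e_m,j_m))$ with
$e_1<\cdots<e_m$ in $\omega$ and all $j_i\in R$. We write $|\alpha|=m$ and
$E(\alpha)=\{e_1,\ldots,e_m\}$. One node lies \emph{to the left} of another if, at the first
position where they have different pairs, its pair is lexicographically smaller.
Set
$$ d_0=1,\qquad d_m=d_{m-1}+m+1.$$
The construction has two kinds of \emph{clients}, called blocks and agents.

\emph{Blocks} are created as we go, and may later be discarded. A block $x$ has a fixed
nonempty node $\alpha_x$, and a fixed summand $X_x$ of $V$, spanned by the first $d_{|\alpha_x|}$
standard basis vectors unused at its creation. It also has the following data, which may change:
an ordered basis $v_{x,1},v_{x,2},\ldots$ of $X_x$, initially the standard one;
a time $t_x$; and an initial segment $\beta_x$ of $\alpha_x$.
Its status is \emph{new}, \emph{ready}, \emph{held}, or \emph{finished}. We put
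$$ Z_x=\{v\in X_x: g^e_{t_x}(v)=j\cdot b_{t_x}(v)\text{ for every pair }(e,j)\text{ in }\beta_x\}.$$
A pair $(e,j)$ will enter $\beta_x$ only after $g^e_{t_x}$ is seen to be defined.

There is an \emph{agent} $A=(\alpha,e)$ for each node $\alpha$ and each $e$ greater than all
elements of $E(\alpha)$. We call $\alpha$ the node of $A$. The status of an agent is
\emph{idle}, \emph{ready}, \emph{held}, or \emph{waiting}, and initially all agents are idle.
An agent $(\alpha,e)$ that is not idle has a finite set of \emph{members}, which are clients
with nodes of the form $\alpha\cat(e,j)$. A client has the status ``held'' exactly when it is
a member of an agent, and its node determines which agent that is.

For a block, let $S(x)=\{x\}$. For an agent, let $S(A)$ be the union of the sets $S(C)$ over its
members $C$. Any two of these sets are nested or disjoint. The \emph{links} of $A=(\alpha,e)$
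form the module
$$ \Lambda(A)=\operatorname{span}\{v_{x,i}-v_{y,i}: x,y\in S(A),\ 1\leq i\leq d_{|\alpha|}\}.$$

To \emph{prepare} a client $C$ with node $\alpha$ of length $m\geq 1$, we apply a single
invertible matrix to $v_{x,1},\ldots,v_{x,d_m}$ for all $x\in S(C)$. The matrix is chosen so that,
for every such $x$, the functionals $b_{t_x}$ and $g^e_{t_x}$ (for $e\in E(\alpha)$) annihilate the new
$v_{x,1},\ldots,v_{x,d_{m-1}}$. Then $C$ becomes ready. Lemma \ref{lemma:invariants}
will show that the matrix exists.

Start with $V_0=0$ and $b_0=0$. At each stage $s$ at most one client receives attention,
under a computable schedule which gives attention infinitely often to every agent and to
every block that is never discarded. The client acts if one of the following cases applies.

\begin{description}
\item[Reading.] The client is a new block $x$. If $(e,j)$ is the next pair of $\alpha_x$ after
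$\beta_x$, and $g^e_{t_x}$ is seen to be defined, append $(e,j)$ to $\beta_x$.
If now $\beta_x=\alpha_x$, prepare $x$.

\item[Collecting.] The client is an idle agent $A=(\alpha,e)$. All ready clients with nodes of the
form $\alpha\cat(e,j)$ become its members. (There may be none.) If $\alpha\neq\emptyset$,
then $A$ becomes ready.

If $\alpha=\emptyset$, then $A$ performs a \emph{trial}. For each $x\in S(A)$, define
$b_{s+1}$ on $X_x$ to be $b_s$ plus the functional giving the coefficient of $v_{x,1}$,
and set $t_x=s+1$ and $\beta_x=\emptyset$. Then $A$ becomes waiting, with time $s+1$.

\item[Releasing.] The client is an agent $A=(\alpha,e)$, waiting with time $t$, and $g^e_t$ is seen
to be defined. Let $j$ be the common value of $g^e_t(v_{x,1})$ for $x\in S(A)$,
or $j=n-1$ if $S(A)$ is empty. We say that $\alpha'=\alpha\cat(e,j)$ is \emph{visited}.
The agent gives up its members and becomes idle.

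Each former member $C$ with node $\alpha'$ is \emph{accepted}: we set $\beta_x=\alpha'$ for all
$x\in S(C)$, and $C$ becomes finished if it is a block, or waiting with time $t$ if it is an agent.
Every other former member is \emph{rejected}, and we prepare it at once.

Finally, discard every block whose node lies to the right of $\alpha'$, removing it from any agent
that holds it. If there is no undiscarded block with node $\alpha'$, create a new one $x$,
with $t_x=s+1$ and $\beta_x=\emptyset$.
\end{description}

At the end of the stage, set
\begin{equation}
\label{eq:Us}
U_s=\sum_{t_x\leq s}Z_x+\sum_{A\text{ not idle}}\Lambda(A),
\end{equation}
where the first sum runs over undiscarded blocks. Let $V_{s+1}$ be $V_s$ together with the
summand of the block just created, if there is one. The functional $b_{s+1}$ is $0$ on that summand,
and agrees with $b_s$ on every old summand not involved in a trial at this stage.
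This completes the construction. Agents are never initialized, although they may lose blocks.

\subsection{The Verification}

We will repeatedly use two observations. First, $Z_x$ can only shrink while $t_x$ is unchanged.
So a vector in $Z_x$ has belonged to $U_r$ at every stage $r$ from $t_x$ to the present.
Its values under $b$, and under each $g^e$ for as long as $g^e$ is defined, are still the values
it had at time $t_x$.

Second, $\Lambda(A)$ can only shrink between a collection by $A$ and its next release.
Indeed, a client $C$ is prepared only when it is not held. If $S(C)$ meets $S(A)$ at such a moment,
then $S(A)\subseteq S(C)$, and the node of $C$ is no longer than that of $A$. The same matrix is
therefore applied to all blocks of $S(A)$, within the range of indices used in $\Lambda(A)$,
and $\Lambda(A)$ is preserved. Discarding a block can only make it smaller.

\begin{lemma}
\label{lemma:invariants}
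Every step of the construction can be carried out, and $b_{s+1}=b_s$ on $U_s$ for all $s$.
Moreover, the following hold at the end of each stage $s$.
\begin{enumerate}
\item Let $C$ be ready, with node $\alpha$. For $x\in S(C)$ and $i\leq d_{|\alpha|-1}$,
the vector $v_{x,i}$ lies in $Z_x$, and the functionals $b_{t_x}$ and $g^e_{t_x}$
(for $e\in E(\alpha)$) are defined and annihilate it.
\item Let $A=(\alpha,e)$ be an agent that is not idle and last collected at stage $r$.
For $r\leq t\leq s+1$, the module $\Lambda(A)$ is annihilated by $b_t$, and by every
$g^{e'}_t$ with $e'\in E(\alpha)\cup\{e\}$ that is defined.
\item Let $C$, with node $\alpha$, be an agent waiting with time $t$, or a finished block with
$t=t_C$. Then every $x\in S(C)$ satisfies $t_x=t$, $\beta_x=\alpha$, $b_t(v_{x,1})=1$, and
$g^e_t(v_{x,1})=j$ for all pairs $(e,j)$ in $\alpha$.
If $C$ is an agent, then $t$ exceeds the stage of its last collection.
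\end{enumerate}
\end{lemma}
\begin{pf}
We use induction on $s$. A client that is ready, waiting, or finished is not held, so no other
client's action changes the data of its blocks, unless it is collected or they are discarded.
By this and the two observations, it suffices to check each assertion when it first comes into force.

In a reading step we prepare a single block against $m+1$ functionals, where $m=|\alpha_x|$.
This is possible by Lemma \ref{lemma:linear}(2), since $d_m=d_{m-1}+m+1$. It gives (1),
because a vector annihilated by all these functionals lies in $Z_x$.

Suppose that $A=(\alpha,e)$ collects at stage $s$. Its members were ready, with nodes of length
$|\alpha|+1$. By (1) and the first observation, each $v_{x,i}$ with $x\in S(A)$ and
$i\leq d_{|\alpha|}$ is annihilated by $b_s$, and by each $g^{e'}_s$ with
$e'\in E(\alpha)\cup\{e\}$ that is defined. This gives (2) for $t=s$. It continues to hold at later
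times because $\Lambda(A)$ is included in (\ref{eq:Us}). If $\alpha\neq\emptyset$, then (1)
for $A$ follows from (1) for its members.

If $\alpha=\emptyset$, the trial adds to $b_s$ a functional which is $1$ on $v_{x,1}$ for $x\in S(A)$,
and $0$ on all other current basis vectors of blocks. This functional vanishes on every link,
since the set $S(A')$ of any agent $A'$ is either contained in $S(A)$ or disjoint from it.
The modules $Z_x$ with $x\in S(A)$ are omitted from (\ref{eq:Us}) at this stage.
Hence $b_{s+1}=b_s$ on $U_s$. Also $b_{s+1}(v_{x,1})=1$ for $x\in S(A)$, which gives (3).

Finally, suppose that $A=(\alpha,e)$ releases, having waited with time $t$.
By (3), $t$ exceeds the stage of the last collection by $A$, and therefore that of each agent
among its members. By (2), the value $g^e_t(v_{x,1})$ is independent of $x\in S(A)$.
So $j$ is well defined, and (3) passes to the accepted members.

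Let $C$ be a rejected member, with node of length $m=|\alpha|+1$. All its blocks have time $t$.
If $C$ is an agent, then (2) for $C$ shows that each of the $m+1$ functionals $b_t$ and
$g^{e'}_t$, for $e'\in E(\alpha)\cup\{e\}$, takes a value on $v_{x,i}$ that is independent of
$x\in S(C)$, whenever $i\leq d_m$. If $C$ is a block, this is trivial. Thus the matrix that
Lemma \ref{lemma:linear}(2) provides for one block works for all of them.
Since $\beta_x=\alpha$ for these blocks, the resulting vectors lie in $Z_x$, and (1) holds for $C$.
\qed\end{pf}

Let $e(0)<e(1)<\cdots$ be the indices $e$ for which $\varphi_e$ is a thread. There are infinitely
many. Indeed, the construction is computable, so the zero sequence qualifies, and it has
infinitely many indices.

\begin{lemma}
\label{lemma:path}
There are nodes $\pi_0=\emptyset$ and $\pi_{m+1}=\pi_m\cat(e(m),j(m))$ such that,
for every $m\geq 1$:
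\begin{enumerate}
\item $\pi_m$ is visited infinitely often, and there are only finitely many visits
to nodes to its left; and
\item only finitely many blocks with node $\pi_m$ are created, and the last of them is never
discarded and is eventually finished.
\end{enumerate}
\end{lemma}
\begin{pf}
We begin with three facts.

(a) \emph{If $\alpha\neq\emptyset$ is visited infinitely often, then every ready client with node
$\alpha$ is later accepted or discarded.} Let $A$ be the agent that visits $\alpha$.
It collects between any two releases. The client is taken at the next collection by $A$,
and after each rejection it is ready again immediately. It is therefore a member of $A$
at every subsequent release, until $\alpha$ is visited or the client is discarded.

(b) \emph{If $\alpha\neq\emptyset$ is visited finitely often, then there are only finitely many visits
to extensions of $\alpha$.} Fix a stage $s_0$ after all visits to $\alpha$. We claim that an agent
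whose node extends $\alpha$, and which collects after $s_0$, never releases again. If its node is $\alpha$,
it would first have to be accepted at a visit to $\alpha$. If its node is longer, it would have to be
accepted by an agent with a shorter node extending $\alpha$, which collected still later.
The claim follows by induction on the length of the node. Only finitely many collections occur by
stage $s_0$, so (b) follows.

(c) \emph{If $\alpha$ is empty or is visited infinitely often, then $(\alpha,e)$ releases infinitely
often if and only if $\varphi_e$ is a thread.} By (a), or directly if $\alpha$ is empty, the agent
becomes waiting after each of its collections. If $\varphi_e$ is a thread, every wait ends.
Conversely, if it releases infinitely often, then its times are unbounded by
Lemma \ref{lemma:invariants}(3), so $g^e_t$ is defined for all $t$.

Now suppose that $\pi_m$ has been found. By (c), the least $e$ for which $(\pi_m,e)$ is an agent
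releasing infinitely often is $e(m)$. Let $j(m)$ be least such that $\pi_m\cat(e(m),j(m))$ is visited
infinitely often. Only finitely many immediate successors of $\pi_m$ lie to the left of this node,
and each is visited finitely often. So (1) follows from (b) and induction.

After the last visit to the left of $\pi_{m+1}$, no block with node $\pi_{m+1}$ is discarded.
From the next visit to $\pi_{m+1}$ onward there is such a block, and no further one is created.
It completes its reading, because every index in $E(\pi_{m+1})$ is that of a thread.
It then becomes ready, and by (a) it is eventually finished.
\qed\end{pf}

In particular infinitely many blocks are created, so the $V_s$ exhaust $V$.
We have built a frame, and $b$ is a thread for it.

\begin{lemma}
\label{lemma:follow}
Let $e=e(m)$ and $j=j(m)$, and let $h$ be the thread $g^e-jb$. Then $\hat h$ is the restriction to $U$
of a functional that vanishes on all but finitely many standard basis vectors.
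\end{lemma}
\begin{pf}
Write $\pi=\pi_{m+1}$, and let $A=(\pi_m,e)$ be the agent that visits it. Call a client
\emph{inner} if its node extends $\pi$, equality being allowed. By Lemma \ref{lemma:path},
only finitely many blocks are ever created whose nodes lie to the left of $\pi$ or are proper
initial segments of $\pi$. Let $W$ be the sum of their summands. Every other block that is not inner
has its node to the right of $\pi$, and is discarded eventually. A vector in $U$ has component $0$
in every block that is ever discarded. So each $v\in U$ can be written as
$$ v=v'+v'',$$
with $v'$ in the sum of the inner blocks and $v''\in W$.

Consider the end of a stage $s$ at which $\pi$ is visited. We claim two things.

First, \emph{no link joins an inner block to a block that is not inner, and every link between
inner blocks belongs to an inner agent.} Any chain of memberships leading from an inner block
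to an agent that is not inner must pass through $A$, and $A$ is now idle.
Moreover, inner agents hold only inner clients.

Second, \emph{$\beta_x$ extends $\pi$ for every undiscarded inner block $x$ that is not new.}
If $x$ has never taken part in a trial, then $\beta_x=\alpha_x$. Otherwise, consider its latest trial.
At that stage $x$ lay in $S(C)$ for some member $C$ of $A$ with node $\pi$. As in fact (a) above,
$C$ was a member at each release by $A$ from then until the first subsequent visit to $\pi$,
which occurred no later than $s$. That visit set $\beta_x=\pi$, and $\beta_x$ can only have grown since.

Now fix $v\in U$. Take a visit to $\pi$ at a stage $s$ so large that $v\in U^s$, and that
each of the finitely many inner blocks in which $v$ has a nonzero component has either ceased to be new
or has read far enough for $\beta_x$ to extend $\pi$. This is possible because these blocks are never
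discarded and all indices in $E(\pi)$ are those of threads. Project the expression (\ref{eq:Us})
onto the sum of the inner blocks for which $\beta_x$ extends $\pi$. New blocks occur in no links,
so the two claims show that
$$ v'\in\sum_{\substack{\beta_x\text{ extends }\pi\\ t_x\leq s}}Z_x
\ +\sum_{A'\text{ inner}}\Lambda(A').$$
The functional $h_s$ vanishes on each $Z_x$ here. Indeed $h_{t_x}$ does, since the pair $(e,j)$ occurs
in $\beta_x$, and values on $Z_x$ have not changed since time $t_x$. It also vanishes on the links of
inner agents, by Lemma \ref{lemma:invariants}(2). Hence
$$ \hat h(v)=h_s(v)=h_s(v'')$$
at all sufficiently late visits to $\pi$.

Since $W$ is finite, there is one functional $\gamma$ on $W$ that equals $h_s|W$ at infinitely many
visits to $\pi$. Then $\hat h(v)=\gamma(v'')$ for every $v\in U$. Extend $\gamma$ by $0$ on all other blocks.
\qed\end{pf}

The functional in this lemma is computable, so part (1) of Theorem \ref{thm:frame} holds.
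The next lemma is part (2).

\begin{lemma}
\label{lemma:distinct}
If $\gamma\in\Gamma$ is computable and $\gamma|U=j\hat b$, then $j=0$.
\end{lemma}
\begin{pf}
The sequence $\gamma|V_s$ is a thread, so it is $g^e$ for some $e=e(m)$. Let $x$ be the permanently
finished block with node $\pi_{m+1}$. When $x$ itself was last prepared, its first $d_m$ basis vectors were
annihilated by $g^e_{t_x}$, that is, by $\gamma$. Every later change to its basis came from preparing
an agent with a node of length at most $m$, and so preserved the span of those $d_m$ vectors.
Therefore the final vector $v=v_{x,1}$ has $\gamma(v)=0$.

On the other hand, Lemma \ref{lemma:invariants}(3) shows that $v\in Z_x$ and $b_{t_x}(v)=1$.
The data of $x$ never change again, so $v\in U$ and $\hat b(v)=1$. Thus $j=j\hat b(v)=\gamma(v)=0$.
\qed\end{pf}

This completes the proofs of Theorems \ref{thm:frame} and \ref{thm:main}.

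\section{Further Consequences}
\label{sec:consequences}

Let $F$ be the field of dimension $n\geq 2$ just constructed. The first corollary, together with
\cite{MPSS18}, shows that in characteristic $0$ the transcendence degree places no restriction
on which finite dimensions occur.

\begin{cor}
\label{cor:others}
The ring of algebraic integers of $F$ has computable dimension $n$. So does the rational function field
$F(T_1,\ldots,T_k)$, for every finite $k$.
\end{cor}
\begin{pf}
In a computable presentation of $F$, the algebraic integers form a c.e.\ subring. Conversely,
a computable presentation of that ring has a computable fraction field. These two operations are mutually
inverse up to computable isomorphism, and computable isomorphisms restrict and extend along them.

In a computable presentation $M$ of $F(T_1,\ldots,T_k)$, the algebraic elements form a c.e.\ subfield
$M_0\cong F$. Once finitely many images of the $T_i$ have been named, $M$ is computably isomorphic to
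$M_0(T_1,\ldots,T_k)$. Computable isomorphisms again restrict to the algebraic parts and extend from them,
so the classes of presentations correspond bijectively.
\qed\end{pf}

Recall that a structure is \emph{$\boldsymbol d$-computably categorical} if any two of its computable
presentations are isomorphic by a $\boldsymbol d$-computable map. Its \emph{degree of categoricity} is the
least such $\boldsymbol d$, if there is one. Algebraic fields with no degree of categoricity were first
found in \cite{M09}. In our examples this happens with only finitely many presentations.

\begin{cor}
\label{cor:degree}
The field $F$ is not $\bfz'$-computably categorical, and it has no degree of categoricity.
\end{cor}
\begin{pf}
Goncharov's theorem in \cite{G82} states that a structure has computable dimension $\omega$ whenever
two of its computable presentations are isomorphic by a $\bfz'$-computable map but by no computable one.
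This gives the first assertion.

The modules $U^s$ are uniformly $\emptyset'$-computable. Hence the extensions $\delta\in R^\omega$ of $\hat b$
form a nonempty $\Pi^0_1$ class relative to $\emptyset'$. By (\ref{eq:iso}) and Theorem \ref{thm:frame},
each such $\delta$ computes an isomorphism between any two computable presentations of $F$.
A degree of categoricity would therefore be computable from every member of this class.
By the cone avoidance theorem of Jockusch and Soare \cite{JS72}, relativized to $\emptyset'$,
a set computable from every member of such a class is computable from $\emptyset'$.
This contradicts the first assertion.
\qed\end{pf}

The first assertion explains why Section \ref{sec:construction} has to reuse its blocks.
If each block took part in only finitely many trials, then $b_s$ would converge on all of $V$.
Its limit would be a $\emptyset'$-computable extension of $\hat b$, and the dimension would be
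$1$ or $\omega$. In this respect the construction differs from that of \cite{M19}:
the primes serve the same purpose in both, but here no argument in which the isomorphisms
settle down can succeed.

\end{document}
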